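\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\def\co{\colon\thinspace}

\newcommand{\BB}{\mathcal B}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{C}P^1}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfq}{\mathbf q}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
\newcommand{\oW}{\overline{W}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Diffeomorphism type via holomorphic spheres]
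{Diffeomorphism type via holomorphic spheres in Reeb dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of a theorem of Kwon--Wiegand--Zehmisch
  on the homotopy and diffeomorphism type of contact manifolds
  with shaped boundary and no short contractible periodic Reeb orbits.
  The proof uses holomorphic spheres instead of discs
  and needs fewer topological hypotheses.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction\label{sec:intro}}

The idea of recognising a manifold from its boundary
by means of holomorphic curves goes back to Gromov \cite{grom85}.
Eliashberg--Floer--McDuff \cite{mcdu91} carried it out
for symplectically aspherical fillings
of higher dimensional contact spheres.
They close up one complex direction to $\CP$
and show that the resulting holomorphic spheres
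sweep out the filling with degree one.
This {\it degree method} was extended
to subcritically fillable contact manifolds
by Barth--Geiges--Zehmisch \cite{bgz19}.

For contact manifolds a dynamical hypothesis
takes the place of asphericity,
because by the work of Hofer \cite{hof93}
bubbling in a symplectisation produces periodic Reeb orbits.
Eliashberg--Hofer \cite{eh94} characterised the $3$-ball
by a boundary condition and the absence of short orbits.
Geiges--Zehmisch \cite{gz16} did the same
for balls of all odd dimensions,
and Barth--Schneider--Zehmisch \cite{bsz19}
for neighbourhoods of subcritical isotropic tori.
Kwon--Wiegand--Zehmisch \cite{kwz}
passed from tori to more general closed manifolds $Q$.
See \cite[Section 1]{bsz26} for a recent account.

The proofs of these contact results,
and we know of no others,
use holomorphic discs with boundary on non-compact Lagrangians.
Most of the analysis in \cite{kwz} is caused by that boundary.
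The three non-compact directions of the model
are controlled by three different tools:
monotonicity, an integrated maximum principle
for a specially built almost complex structure,
and a bubbling analysis with target rescaling along the Reeb flow.
In addition one has to exclude disc bubbles,
find injective points,
and orient a moduli space with moving boundary conditions.

The purpose of this note is to prove the theorem of \cite{kwz},
see Theorem \ref{thm:main},
with no boundary value problem.
Over the model region the symplectisation
splits holomorphically as $\C\times V\times\C$,
so that the last factor can be closed up to $\CP$.
This is done for the almost complex structure only;
no symplectic form is extended.
One observation then replaces the three tools above:
a subharmonic function on a sphere is constant.
A classical estimate for univalent functions
confines bubbling to a fixed disc,
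where Hofer's theorem applies as it stands.
The almost complex structure is never perturbed,
and orientations are automatic.
Finally, one application of duality with local coefficients
replaces the case distinctions and the lifted moduli spaces
of \cite[Section 9]{kwz}.

The ingredients are borrowed as follows.
The holomorphic splitting is due to
Niederkr\"uger \cite[Proposition 5]{nie06},
in the general form of \cite[Section 2.1]{gz16}.
Closing up a complex line is the device of \cite{mcdu91,bgz19};
it was used in \cite{gz12} to find Reeb orbits
in the concave end of a cobordism.
Inhomogeneous terms are from \cite{grom85},
and we use them in the familiar finite dimensional reduction
of a Fredholm problem.
The gluing, the use of a degree one evaluation map,
and the final cobordism follow \cite{gz16,bgz19,kwz}.
For symplectic fillings with abelian fundamental group
the corresponding case distinctions were removed by Zhou \cite{zhou}
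via Floer theory on covering spaces.
Our argument for this is the standard one for acyclic maps,
cf.\ \cite{hh79}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Shapes and short orbits\label{sec:shapes}}

We recall the setting of \cite[Section 2]{kwz}.

\subsection{The model\label{subsec:model}}

Fix a closed, connected Riemannian manifold $Q$ of dimension $d$
and an integer $n\geq d+1$.
On
\[
C:=\R\times T^*Q\times\C\times\C^{n-1-d}
\]
with coordinates $b$, $\bfp$, $z=x_0+\rmi y_0$, $\bfz=\bfx+\rmi\bfy$
consider the contact form
\[
\alpha_0:=\rmd b+\lambda
+\tfrac12\big(x_0\rmd y_0-y_0\rmd x_0\big)-\bfy\rmd\bfx\;,
\]
where $\lambda$ is the Liouville form of $T^*Q$.
Its Reeb vector field is $\partial_b$.
Put $Z:=\{|z|\leq1\}$.

We view $C$ as the vector bundle
$T^*Q\oplus\underline{\R}^{2n+1-2d}$ over $Q$.
A compact hypersurface $S\subset C$ without boundary
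is a {\bf shape} if
\begin{enumerate}
\item
  it meets every fibre transversely in a sphere of dimension $2n-d$, and
\item
  it meets every flow line of $\partial_b$ at most twice,
  and transversely if twice.
\end{enumerate}
The further conditions on shapes in \cite{kwz} will not be needed.
Write $D$ for the compact domain bounded by $S$.

\subsection{The boundary condition\label{subsec:bdry}}

A compact, connected $(2n+1)$-manifold $M$ with contact form $\alpha$
is {\bf standard near the boundary}, with shape $S$,
if a collar of $\partial M$ has an embedding $\varphi$ into $D$
with $\varphi(\partial M)=S$ and $\varphi^*\alpha_0=\alpha$.
We identify $\partial M$ with $S$.
Let $\inf_0(\alpha)$ be the infimum of the periods
of the contractible periodic Reeb orbits in $M$,
with $\inf\emptyset=\infty$.

Since $2n-d>n>d$, the sphere bundle $S\ra Q$ has sections.
Choose any one, and use it to regard $Q$ as a submanifold of $\partial M$.
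Push $Q$ along the collar into $\Int M$,
and let $M_0\subset\Int M$ be a closed tubular neighbourhood of the result.
The normal bundle of a section of a vector bundle is that bundle itself,
so
\[
M_0\cong D\big(T^*Q\oplus\underline{\R}^{2n+1-2d}\big)\;.
\]

\subsection{Main theorem\label{subsec:main}}

\begin{thm}
\label{thm:main}
 Let $(M,\alpha)$ be standard near the boundary
 with shape $S\subset\Int Z$,
 and suppose that $\inf_0(\alpha)\geq\pi$.
 \begin{enumerate}
 \item[(i)]
  The inclusion $Q\subset M$ induces isomorphisms in homology
  and a surjection of fundamental groups with perfect kernel.
  In particular, the surjection is injective if $\pi_1Q$ is abelian.
 \item[(ii)]
  If $\pi_1Q$ is abelian,
  then $M_0\subset M$ is a homotopy equivalence.
 \item[(iii)]
  If $\pi_1Q$ is abelian with trivial Whitehead group
  and $2n+1\geq7$,
  then $M$ is diffeomorphic to $M_0$.
 \end{enumerate}
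\end{thm}

\subsection{Comments on Theorem \ref{thm:main}\label{subsec:comments}}

The statement contains \cite[Theorem 2.1]{kwz}.
There $Q$ is also assumed to be oriented,
and (ii) and (iii) require in addition that
$\pi_1Q$ is finite, or $Q$ is aspherical, or $S$ is a simple space.
We use commutativity of $\pi_1Q$
only to see that the perfect kernel in (i) is trivial.
So (ii) and (iii) hold for solvable or free groups as well.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The degree method\label{sec:method}}

The hypotheses of Theorem \ref{thm:main} are in force from now on.

\subsection{Gluing in the model\label{subsec:gluing}}

Set
\[
E:=C\setminus\Int D\;,\qquad\hat{C}:=E\cup_{\varphi}M\;,
\]
and extend $\alpha$ to $\hat{C}$ by $\alpha_0$.
The contact form orients $\hat{C}$.

By condition (1) and isotopy extension,
$(E,S)\ra Q$ is a locally trivial bundle of pairs.
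A smooth sphere of codimension one in a sphere
bounds a topological ball on either side \cite{brow60},
so the fibre is homeomorphic to
$S^{2n-d}\times\big([0,\infty),\{0\}\big)$.
Hence, $S\subset E$ is a homotopy equivalence,
and $M$ is a deformation retract of $\hat{C}$.

By condition (2) a flow line of $\partial_b$
meets $D$ in an interval, in a point, or not at all.
Thus, from each point of $C\setminus D$
one of the two half orbits escapes to infinity.
All periodic Reeb orbits of $\hat{C}$ therefore lie in $M$.
In view of the retraction,
those that are contractible in $\hat{C}$ have period at least $\pi$.

\subsection{Filling by holomorphic spheres\label{subsec:filling}}

Holomorphic curves enter only through the following statement.

\begin{prop}
\label{prop:key}
 There exist a compact, oriented $(2n+1)$-manifold $N$
 and a map $e\co(N,\partial N)\ra(M,\partial M)$ of degree one
 such that $e\co N\ra M$ factors through $Q\times S^1$ up to homotopy.
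\end{prop}

We prove it in Sections \ref{sec:spheres} -- \ref{sec:degree}
and deduce Theorem \ref{thm:main} in Section \ref{sec:homotopy}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Holomorphic spheres\label{sec:spheres}}

\subsection{A proper potential\label{subsec:potential}}

Let $V:=T^*Q\times\C^{n-1-d}$, with points $v=(\bfp,\bfz)$.
We take $b-\frac12\bfx\cdot\bfy$ as new first coordinate on $C$
and call it $b$ again.
Then $C=\R\times V\times\C$ and
\[
\alpha_0=\rmd b+\lambda_V+\tfrac12\big(x_0\rmd y_0-y_0\rmd x_0\big)\;,
\qquad
\lambda_V:=\lambda+\tfrac12\big(\bfx\rmd\bfy-\bfy\rmd\bfx\big)\;.
\]
Split $TT^*Q$ into horizontal and vertical parts
by the Levi-Civita connection,
and identify both with $TQ$ by the metric.
The usual $\rmd\lambda$-compatible almost complex structure is
$(\dot{\bfq},\dot{\bfp})\mapsto(\dot{\bfp},-\dot{\bfq})$.
Let $J_V$ be its sum with $\rmi$.
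On $(\dot{\bfq},\dot{\bfp})$ the forms $\lambda$ and
$\rmd\big(\frac12|\bfp|^2\big)$ take the values
$\langle\bfp,\dot{\bfq}\rangle$ and $\langle\bfp,\dot{\bfp}\rangle$, resp.
Therefore,
\[
\lambda_V=-\rmd\psi\circ J_V
\qquad\text{for}\qquad
\psi(v):=\tfrac12|\bfp|^2+\tfrac14|\bfz|^2\;.
\]
The function $\psi$ is proper.
It is subharmonic along holomorphic curves,
because $J_V$ is compatible with $\rmd\lambda_V$.

\subsection{The symplectisation\label{subsec:sympl}}

On $W:=\R\times\hat{C}$, with $\R$-coordinate $a$,
fix an almost complex structure $J$ that is {\bf adapted} to $\alpha$:
it is $\R$-invariant, maps $\partial_a$ to the Reeb vector field,
and restricts to a $\rmd\alpha$-compatible complex structure on $\ker\alpha$.
Over $E$ we take this restriction to be the lift of $J_V\oplus\rmi$;
over $M$ any extension will do.

The map $(v,z)$ is holomorphic on $\R\times E$.
So is Niederkr\"uger's coordinate
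\[
w:=a-\psi(v)-\tfrac14|z|^2+\rmi b\;,
\]
since the identity $\alpha=-\rmd a\circ J$
can be rewritten as $\rmd b=-\rmd(\re w)\circ J$.
Hence, $(w,v,z)$ identifies $\R\times E$ biholomorphically
with the subset $\{(\im w,v,z)\in E\}$ of $\C\times V\times\C$.

\subsection{Closing up\label{subsec:closing}}

Choose constants $0<r<s<1$ and $c>0$ with
\[
D\subset\big\{|z|<r\,,\;b^2+\psi(v)<c\big\}\;.
\]
The part $\{|z|>r\}$ of $W$ is the product $\C\times V\times\{|z|>r\}$.
Allowing $z$ to take the value $\infty\in\CP$
we obtain an almost complex manifold
\[
\oW:=W\cup W_{\infty}\;,\qquad
W_{\infty}:=\C\times V\times\{\infty\}\;.
\]
The continuous functions
\[
h:=\max\big(b^2+\psi(v),c\big)\;,\qquad
\rho:=\max\big(|z|,r\big)
\]
on $E$ are constant near $S$.
Extend them by these constants over $M$.
Then $(h,\rho)\co\hat{C}\ra\R^2$ is proper.
We regard both as functions on $\oW$ too,
with $b=\im w$ and with $\rho=\infty$ on $W_{\infty}$.
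A maximum of subharmonic functions is subharmonic.
So $h$ is subharmonic along all holomorphic curves in $\oW$,
and $\rho$ along those in $W$.

For $b^2+\psi(v)>c$ we have the {\bf standard sphere}
\[
u_{b,v}\co\CP\lra\oW\;,\qquad\zeta\longmapsto(\rmi b,v,\zeta)\;,
\]
written in the coordinates $(w,v,z)$.
Along it $T\oW$ is $\underline{\C}^n\oplus T\CP$.

\subsection{The moduli space\label{subsec:moduli}}

Let $\MM$ be the set of holomorphic maps $u\co\CP\ra\oW$ such that
\begin{enumerate}
\item[(m${}_1$)]
  $u^{-1}(W_{\infty})=\{\infty\}$,
  and $u^*T\oW$ has first Chern number $2$;
\item[(m${}_2$)]
  $z\big(u(\zeta)\big)=\zeta+O(1/\zeta)$ as $\zeta\ra\infty$,
  and $\re w\big(u(\infty)\big)=0$.
\end{enumerate}
Condition (m${}_2$) fixes the parametrisation and the $\R$-translation.
We write $u=(a,f)$ on $\C$,
and $u=(w,v,z)$ wherever these coordinates are defined.
The open disc of radius $t$ about $0\in\C$ is denoted by $B_t$.

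\subsection{Maximum principle\label{subsec:max}}

\begin{lem}
\label{lem:max}
 For $u\in\MM$ the function $h\circ u$ is constant.
 If its value exceeds $c$, then $u$ is a standard sphere.
\end{lem}

\begin{proof}
 The function $h\circ u$ is subharmonic on $\CP$, hence constant.
 If $h\circ u>c$, then $w,v,z$ are defined on all of $\CP$.
 The function $w$ is constant, and so is $v$ because $V$ is exact.
 The function $z$ has a single pole,
 and (m${}_2$) gives $z(\zeta)=\zeta$ and $\re w=0$.
\end{proof}

\subsection{Univalence and area\label{subsec:area}}

For $u\in\MM$ we divide $\CP$ into
\[
G:=\{\rho\circ u\leq s\}
\qquad\text{and}\qquad
\Omega:=\{\rho\circ u>s\}\;.
\]

\begin{lem}
\label{lem:area}
 We have $G\subset B_2$ and
 \[
 \int_Gf^*\rmd\alpha+\int_{\Omega}v^*\rmd\lambda_V=\pi s^2\;,
 \]
 where both integrands are non-negative.
\end{lem}

\begin{proof}
 The holomorphic map
 \[
 z\co\{\rho\circ u>r\}\lra\{r<|z|\leq\infty\}
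 \]
 is proper.
 Its domain is not all of $\CP$,
 since it is non-constant with values in a disc.
 So every component of the domain is a branched cover of this disc.
 The value $\infty$ is taken only once, and simply.
 Hence, the map is biholomorphic,
 with inverse $\phi(z)=z+O(1/z)$.

 The inclusion is now Koebe's estimate.
 Indeed, for $\zeta_0\in G$ the function
 \[
 t\longmapsto\frac{s}{\phi(s/t)-\zeta_0}=t+\frac{\zeta_0}{s}\,t^2+\ldots
 \]
 is holomorphic and injective on $B_1$.
 The second coefficient of such a function has modulus at most $2$,
 see \cite[Theorem 2.2]{dur83}.
 Thus, $|\zeta_0|\leq2s<2$.

 Further, $z$ maps the circle $\partial G=-\partial\Omega$
 once positively around $\{|z|=s\}$.
 By Stokes' theorem,
 \[
 \int_Gf^*\rmd\alpha
 =\int_{\partial G}f^*\alpha_0
 =\pi s^2+\int_{\partial G}v^*\lambda_V
 =\pi s^2-\int_{\Omega}v^*\rmd\lambda_V\;.
 \]
 The integrands are non-negative by the choice of $J$ and $J_V$.
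\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Compactness\label{sec:compactness}}

We use Hofer's theorem \cite[Theorem 31]{hof93}, cf.\ \cite{ah09},
which says the following.
Let $u=(a,f)$ be a non-constant holomorphic plane
in the symplectisation of a closed contact manifold, for an adapted $J$.
Suppose that its {\bf Hofer energy}
$\sup_{\tau}\int_{\C}u^*\rmd(\tau\alpha)$ is finite,
where $\tau=\tau(a)$ runs through the smooth non-decreasing functions
$\R\ra[0,1]$.
Then $T:=\int_{\C}f^*\rmd\alpha$ is positive,
and for some radii $t_k\ra\infty$ the loops
$\theta\mapsto f\big(t_k\rme^{2\pi\rmi\theta/T}\big)$
converge to a $T$-periodic Reeb orbit.

The theorem applies in $W$ whenever $f(\C)$ is relatively compact,
because every compact domain in $(\hat{C},\alpha)$
is part of a closed strict contact manifold.\footnote{Put
$\Psi:=\psi+\frac14|z|^2$.
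Let $\chi$ be a smooth, unbounded function with $\chi=0$ on $[0,\ell]$
and $\chi'>0$ on $(\ell,\infty)$.
The closed hypersurface $\{\chi(\Psi)+\pi|z'|^2=2\ell\}$
in $V\times\C\times\C$ is transverse to the Liouville vector field.
It contains $(\R/2\ell\Z)\times\{\Psi<\ell\}$ with the form $\alpha_0$.
Take $\ell$ large and replace $D$ by $M$.}

\begin{prop}
\label{prop:compact}
 The set $\MM':=\{u\in\MM\mid h\circ u\leq c+1\}$
 is compact in the $C^{\infty}$-topology.
\end{prop}

\begin{proof}
 Let $u_{\nu}$ be a sequence in $\MM'$.
 We pass to subsequences without comment.

 First consider the disc $A:=\{2<|\zeta|\leq\infty\}$.
 By Lemma \ref{lem:area} we can write
 $u_{\nu}=(w_{\nu},v_{\nu},z_{\nu})$ on $A$.
 Each component converges in $C^{\infty}_{\mathrm{loc}}(A)$:
 \begin{itemize}
 \item
  The functions $w_{\nu}$ have uniformly bounded imaginary parts,
  and $\re w_{\nu}(\infty)=0$.
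  So they are locally uniformly bounded, and Montel's theorem applies.
 \item
  The functions $1/z_{\nu}$ are bounded by $1/s$.
  Their limit is non-constant by (m${}_2$),
  so by Hurwitz' theorem it vanishes only at $\infty$.
 \item
  The maps $v_{\nu}$ take values in the compact set $\{\psi\leq c+1\}$
  and have energy at most $\pi s^2$.
  A blow-up of their gradients would produce
  a non-constant holomorphic sphere in $V$,
  see \cite[Section 4.2]{ms12}.
  There is none, as $V$ is exact.
 \end{itemize}
 In particular, on $A\setminus\{\infty\}$
 the $u_{\nu}$ converge as maps into $W$.
 By the maximum principle for $\rho$ and the bound on $h$,
 all $f_{\nu}(\overline{B}_3)$ lie in one compact subset of $\hat{C}$.
 It remains to bound
 \[
 R_{\nu}:=\max_{\overline{B}_3}|\nabla u_{\nu}|
 \]
 with respect to an $\R$-invariant metric on $W$.
 Such a bound also controls $a_{\nu}$ on $\overline{B}_3$,
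 and elliptic regularity \cite[Theorem B.4.2]{ms12}
 then gives convergence on $\CP$ to an element of $\MM'$.

 Suppose that $R_{\nu}\ra\infty$,
 the maximum being attained at $\zeta_{\nu}$.
 Convergence on $A$ forces $|\zeta_{\nu}|<5/2$ for large $\nu$.
 The maps $\zeta\mapsto u_{\nu}(\zeta_{\nu}+\zeta/R_{\nu})$
 on $B_{R_{\nu}/2}$, translated by $-a_{\nu}(\zeta_{\nu})$,
 have gradient at most $1$, with equality at $0$.
 They converge to a non-constant holomorphic plane
 $\tilde{u}=(\tilde{a},\tilde{f})$ in $W$
 with $\tilde{f}(\C)$ relatively compact.
 Its Hofer energy is finite, because
 \[
 \int_{B_3}u_{\nu}^*\rmd(\tau\alpha)
 =\int_{\partial B_3}\tau(a_{\nu})\,f_{\nu}^*\alpha
 \leq\int_{\partial B_3}|f_{\nu}^*\alpha|
 \]
 is bounded independently of $\nu$ and $\tau$.

 Hofer's theorem yields a Reeb orbit of period
 $T=\int_{\C}\tilde{f}^*\rmd\alpha$.
 As a limit of the loops $\tilde{f}|_{\partial B_{t_k}}$
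 it is contractible in $\hat{C}$.
 By Section \ref{subsec:gluing} it lies in $M$, and $T\geq\pi$.
 On the other hand, $\rho=r$ near $M$,
 so the maximum principle on the discs $B_{t_k}$
 gives $\rho\circ\tilde{f}\equiv r<s$.
 For each $t$ the disc $\zeta_{\nu}+B_{t/R_{\nu}}$
 is therefore eventually contained in $\{\rho\circ u_{\nu}\leq s\}$.
 Lemma \ref{lem:area} implies $T\leq\pi s^2<\pi$,
 a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The evaluation map\label{sec:degree}}

The space $\MM'$ need not be a manifold.
As it is compact, we can embed it into one
by adding finitely many parameters to the equation.

\subsection{Linearisation\label{subsec:lin}}

In terms of $g(\eta):=1/z\big(u(1/\eta)\big)$
condition (m${}_2$) reads
\begin{equation}
\label{eq:jet}
g(0)=0\;,\quad\partial_{\eta}g(0)=1\;,\quad
\partial_{\eta}^2g(0)=0\;,\quad\re w\big(u(\infty)\big)=0\;.
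\end{equation}
These are seven independent real conditions
on the $2$-jet of $u$ at $\infty$.
They make sense for maps $\CP\ra\oW$ of class $W^{3,p}\subset C^2$, $p>2$.
Among the $W^{3,p}$-maps that satisfy \eqref{eq:jet}
let $\BB$ be the open set of those that
are transverse to $W_{\infty}$, satisfy (m${}_1$),
and have
\begin{equation}
\label{eq:three}
\rho\big(u(3)\big)>s\;.
\end{equation}
By Lemma \ref{lem:area} the zero set of $\bar{\partial}_J$
on the Banach manifold $\BB$ is $\MM$.
By Riemann--Roch \cite[Theorem C.1.10]{ms12}
the linearisation $D_u$ on $T_u\BB$ is Fredholm of index
\[
2(n+1)+4-7=2n-1\;.
\]

Near a standard sphere $u=u_{b,v}$ the structure $J$ is a product.
Without the constraints \eqref{eq:jet}
the linearisation is therefore the usual $\bar{\partial}$-operator
of $\underline{\C}^n\oplus T\CP$.
It is onto, with kernel $\C\oplus T_vV\oplus H^0(T\CP)$.
Holomorphic vector fields on $\CP$
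correspond bijectively to their holomorphic $2$-jets at $\infty$,
so the linearised constraints map this kernel onto $\R^7$.
Hence, $D_u$ is onto,
and its kernel $\rmi\R\oplus T_vV$ consists of the variations of $(b,v)$.

\subsection{Finitely many parameters\label{subsec:param}}

An {\bf inhomogeneous term} $\mu$ is a smooth family
of complex anti-linear maps $\mu(\zeta,x)\co T_{\zeta}\CP\ra T_x\oW$,
where $(\zeta,x)\in\CP\times\oW$.
Write $\mu_u$ for its restriction to the graph of $u$.
Since the graph is embedded,
every smooth $(0,1)$-form along $u\in\MM$ is of this kind.
So finitely many $\mu_u$ span the cokernel of $D_u$,
and they continue to do so near $u$.
By Proposition \ref{prop:compact}
one finite dimensional vector space $P$ of inhomogeneous terms
spans the cokernels for all $u\in\MM'$.

Let $\NN\subset P\times\BB$ be the set of solutions $(\mu,u)$ of
\[
\bar{\partial}_Ju=\mu_u
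\]
at which the linearisation in $(\mu,u)$ is onto.
By the implicit function theorem
$\NN$ is a smooth manifold of dimension $\dim P+2n-1$.
It contains $\{0\}\times\MM'$.

Moreover, $\NN$ is oriented.
Indeed, up to the constant factors given by $P$
and by the target $\R^7$ of the constraints,
$\det T\NN$ is the determinant line
of a family of real linear Cauchy--Riemann operators on $\CP$.
This line is oriented by deforming each operator
to its complex linear part,
see the proof of \cite[Theorem 3.1.6]{ms12}.

\subsection{The degree\label{subsec:deg}}

Writing $u=(a,f)$ on $\C$ as before, we define
\[
 \begin{array}{rccc}
  \ev\co & \NN\times\C & \lra & P\times\hat{C}\\
         & (\mu,u,\zeta) & \longmapsto & \big(\mu,f(\zeta)\big)\;.
 \end{array}
\]
This is a map between oriented manifolds of equal dimension,
smooth by elliptic regularity.
The set
\[
O:=\{h<c+1\,,\;\rho<s\}\subset\hat{C}
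\]
is a connected, relatively compact, open neighbourhood of $M$.
By Lemmata \ref{lem:max} and \ref{lem:area}
the preimage of $\{0\}\times\overline{O}$
is a closed subset of $\{0\}\times\MM'\times\overline{B}_2$,
hence compact.
Let $Y\subset\NN\times\C$ be
a relatively compact open neighbourhood of this preimage.
The compact set $\ev(\overline{Y}\setminus Y)$
misses $\{0\}\times\overline{O}$.
So it misses $P'\times\overline{O}$
for a small open ball $P'\subset P$ about $0$.
Consequently,
\begin{equation}
\label{eq:proper}
\ev\co Y\cap\ev^{-1}(P'\times O)\lra P'\times O
\end{equation}
is proper.

Pick $x=(b,v,0)\in O$ with $c<b^2+\psi(v)<c+1$.
By Lemma \ref{lem:max} the only preimage of $(0,x)$ is $(0,u_{b,v},0)$.
The differential of $\ev$ is bijective there:
its $P$-component is onto because $D_{u_{b,v}}$ is,
and the kernel $\ker D_{u_{b,v}}\oplus\C$ of that component
is mapped isomorphically to $T_x\hat{C}$.
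Thus, \eqref{eq:proper} has degree $\pm1$.

\begin{proof}[{\bf Proof of Proposition \ref{prop:key}}]
 Fix a regular value $\mu\in P'$ of the projection $\NN\ra P$.
 Over $\{\mu\}\times O$ the map \eqref{eq:proper} restricts to
 a proper map of degree $\pm1$
 from an oriented $(2n+1)$-manifold to $O$.
 By Sard's theorem we can add a thin exterior collar to $M$
 so as to obtain a copy $M'\subset O$ of $M$
 whose boundary is transverse to this map.
 Let $N$ be the preimage of $M'$ and
 \[
 e\co(N,\partial N)\lra(M',\partial M')\;,\qquad
 e(\mu,u,\zeta)=f(\zeta)\;.
 \]
 Then $N$ is compact, and $e$ has degree one for a suitable orientation.
 By \eqref{eq:three} the homotopy $f\big((1-t)\zeta+3t\big)$, $t\in[0,1]$,
 deforms $e$ inside $\hat{C}$ to a map into
 \[
 \{\rho>s\}=\R\times V\times\{|z|>s\}\simeq Q\times S^1\;.
 \]
 Since $M'\subset\hat{C}$ is a homotopy equivalence, the claim follows.
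\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The homotopy type\label{sec:homotopy}}

\subsection{Local coefficients\label{subsec:local}}

\begin{prop}
\label{prop:acyclic}
 For every local system $L$ of abelian groups on $M$
 we have $H_*(M,Q;L)=0$.
\end{prop}

\begin{proof}
 Take $e$ from Proposition \ref{prop:key}.
 For $x$ in $H^*(M;L)$ or in $H^*(M,\partial M;L)$ we have
 \[
 e_*\big(e^*x\cap[N]\big)=x\cap[M]\;.
 \]
 By Poincar\'e--Lefschetz duality
 $e^*$ is therefore injective on $H^*(M;L)$,
 and $e_*$ maps onto $H_*(M;L)$.
 Both factor through the (co)homology of $Q\times S^1$,
 which has dimension $d+1\leq n$.
 Hence,
 \[
 H_k(M;L)=0=H^k(M;L)\qquad\text{for}\quad k>n\;.
 \]

 For $k>n$ we also have $H_{k-1}(Q;L)=0$,
 so $H_k(M,Q;L)=0$.

 For $k\leq n$ duality gives $H_k(M,S;L)\cong H^{2n+1-k}(M;L)=0$.
 The pair $(S,Q)$ is $n$-connected,
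 since $Q$ is a section of a bundle of spheres of dimension $2n-d>n$.
 So $H_k(S,Q;L)=0$,
 and the sequence of the triple $(M,S,Q)$ gives $H_k(M,Q;L)=0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} (i) and (ii)}]
 The case $L=\Z$ is the statement on homology.
 The case $L=\Z[\pi_1M]$ says that the preimage $Q'$ of $Q$
 in the universal cover $\widetilde{M}$
 includes into $\widetilde{M}$ by a homology isomorphism.
 In degree $0$ this means that $Q'$ is connected,
 i.e.\ that $\pi_1Q\ra\pi_1M$ is onto.
 The kernel is $\pi_1Q'$, which is perfect because $H_1Q'=0$.
 This proves (i).

 If $\pi_1Q$ is abelian, then $Q'$ is simply connected.
 By the theorems of Hurewicz and Whitehead
 $Q'\subset\widetilde{M}$ is a homotopy equivalence.
 Hence, so are $Q\subset M$ and $M_0\subset M$.
\end{proof}

\subsection{An $h$-cobordism\label{subsec:cob}}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main} (iii)}]
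 Consider the cobordism $X:=M\setminus\Int M_0$.
 The core of $M_0$ has codimension $2n+1-d\geq3$,
 so $\pi_1X\ra\pi_1M$ is bijective by general position.
 The inclusions $\partial M_0\subset M_0$ and $Q\subset\partial M$
 are bijective on $\pi_1$ because $S^{2n-d}$ is simply connected.
 With (ii) it follows that both
 $\partial M_0\subset X$ and $\partial M\subset X$
 are bijective on $\pi_1$.

 Let $L=\Z[\pi_1M]$.
 By excision and (ii) the groups
 $H_*(X,\partial M_0;L)$ and $H^*(X,\partial M_0;L)$ vanish.
 By duality so does $H_*(X,\partial M;L)$.
 Arguing on universal covers as above
 we see that both boundary inclusions are homotopy equivalences.
 By the $s$-cobordism theorem \cite{kerv65}
 an $h$-cobordism of dimension at least $6$
 is a product if its fundamental group has trivial Whitehead group.
 Thus, $M$ is obtained from $M_0$ by attaching a collar.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

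\end{document}
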